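\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\overline{\mathbf{S}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\law}{\overset{\mathcal{L}}{\longrightarrow}}

\title[Chaotic limits of wavelet scalograms]{A short proof of the chaotic limit theorems for wavelet scalograms}
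\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a non--linear function of a Gaussian sequence with long memory. Clausel, Roueff, Taqqu and Tudor proved that its wavelet scalogram can have a Gaussian limit, a Rosenblatt limit or a Hermite limit of higher order, according to how the number of wavelet coefficients compares with the scale. We give a short proof of their three theorems. The frequencies in the spectral representation are treated as independent random variables and are split into coarse and fine parts. The bound on the wavelet filter depends, up to a constant factor, only on the coarse parts, and the average over locations depends only on the fine parts. This gives a single product bound for all terms of the chaos expansion, from which the leading terms can be read off. The proof also weakens the condition on the Hermite coefficients.
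\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $\{X_t\}_{t\in\Z}$ be a stationary Gaussian sequence with mean $0$, variance $1$ and spectral density
\begin{equation}\label{e:f}
f(\lambda)=|1-\rme^{-\rmi\lambda}|^{-2d}f^*(\lambda),\qquad \lambda\in(-\pi,\pi].
\end{equation}
Here $0<d<1/2$, and $f^*$ is a bounded function that is continuous and positive at $0$. One observes a sequence $Y$ satisfying
\begin{equation}\label{e:Y}
(\Delta^KY)_t=G(X_t),\qquad G=\sum_{q\ge1}\frac{c_q}{q!}H_q ,
\end{equation}
where $K\ge0$ is an integer, $(\Delta Y)_t=Y_t-Y_{t-1}$, and $H_q$ is the $q$th monic Hermite polynomial. The scalogram of $Y$ is the mean of $n_j$ squared wavelet coefficients at scale $\gamma_j$. Its fluctuations as $n_j,\gamma_j\to\infty$ govern those of the wavelet estimators of the memory parameter.

For linear $G$ these fluctuations are Gaussian; see \cite{MRT,RT}. Rosenblatt limits were found in \cite{BT} for the Rosenblatt process and in \cite{CRTT14} for $G=H_q$ with $2\le q<1/(1-2d)$. Clausel, Roueff, Taqqu and Tudor \cite{CRTT} discovered that other limits occur. Take, for instance, $G=H_1+H_a$ with $a\ge4$ and $d$ close to $1/2$. They found exponents $\nu_1<\nu_3$ such that the limit is
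\begin{itemize}
\item Gaussian when $n_j\ll\gamma_j^{\nu_1}$,
\item a Hermite variable of order $a-1$ when $\gamma_j^{\nu_1}\ll n_j\ll\gamma_j^{\nu_3}$,
\item a Rosenblatt variable when $\gamma_j^{\nu_3}\ll n_j$.
\end{itemize}
Throughout, $u_j\ll v_j$ stands for $u_j/v_j\to0$.

Their proof expands the scalogram in multiple Wiener--It\^o integrals, indexed by two Hermite indices $q,q'$ and a number $p$ of contracted variables. Most of the work lies in bounding these terms. It uses a four--case estimate of iterated singular integrals, pointwise estimates of the contracted kernels, and a bound involving three piecewise defined exponents and logarithmic corrections. Three further propositions dispose of the remainders, and several steps rest on proofs in \cite{CRTT14}. The sequel \cite{CRT} on the reduction principle builds on the same approach. The recent paper \cite{Assaad} treats a related model by power counting on diagrams. We know of no other proof of the theorems of \cite{CRTT}.

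We replace those estimates by one inequality. Put $\theta=1-2d$. The normalized term with indices $(q,q',p)$ lies in the chaos of order $r=q+q'-2p$, and we show that its $L^2$ norm is at most
\begin{equation}\label{e:intro}
C\sqrt{r!}\;\;n_j^{-\theta\bar r/2}\;\gamma_j^{-\theta\bar q/2}\;\gamma_j^{-\theta\bar q'/2},
\end{equation}
where the bar denotes truncation at a fixed level just below $1/\theta$. The reason for the product form is the following. Regard the frequencies as independent random points of the circle, and cut the circle into $\gamma_j$ equal arcs. Up to a constant factor, the bound on the filter depends only on the arcs containing the frequencies. The average over locations depends only on their positions inside the arcs. Conditioning on the arcs therefore separates the three factors in \eqref{e:intro}, and all three come from the same small ball estimate. Since each factor is monotone in its index, the leading terms are those with the smallest $q$, $q'$ and $r$.

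The chaos expansion and the list of leading terms are due to \cite{CRTT}. That paper also applies the Cauchy--Schwarz inequality to the contractions and splits integrals along periods of the Dirichlet kernel, but it then estimates the pieces explicitly. The conditioning that makes this unnecessary is our contribution. The rescaling of spectral kernels is the method of Dobrushin and Major \cite{DM}. Reading the variance of a chaos component through a random walk whose steps follow the spectral measure is also a known device; see \cite{LR,Gass}. Apart from textbook analysis and probability, we use only the four standard facts listed in Appendix~\ref{s:appA}.

One hypothesis needs care. The convergence of the filters is displayed in \cite{CRTT} without phase factors, while the surrounding text allows them. We cover the displayed condition with no further restriction. We also cover arbitrary phases when the filters have length $o(n_j\gamma_j)$, as ordinary wavelet filters do. If neither phases nor lengths are restricted, the theorems are false, as Appendix~\ref{s:appB} shows.

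Section~\ref{s:setting} fixes the setting and Section~\ref{s:main} states the theorems. Section~\ref{s:dec} recalls the chaos expansion. Section~\ref{s:prelim} proves \eqref{e:intro} and finds the limits of individual terms. These are assembled in Sections~\ref{s:leading} and~\ref{s:proofs}. Two elementary lemmas are placed in Section~\ref{s:lemmas}.

\section{Long memory and the multidimensional scalogram}\label{s:setting}

Set
\[
\theta=1-2d,\qquad \delta(q)=(1-q\theta)/2,\qquad Q=\max\{q\in\mathbb{N}:\ q\theta<1\}.
\]
For $q\le Q$, the sequence $H_q(X_t)$ has long memory with parameter $\delta(q)$. Two indices attached to $G$ determine the limits:
\[
a=\min\{q\ge2:\ c_q\ne0\},\qquad b=\min\{q\ge2:\ c_qc_{q+1}\ne0\},
\]
with $\min\emptyset=\infty$.

Let $\gamma_j$ and $n_j$ be positive integers tending to infinity, and let $\bh_j:\Z\to\R^m$ be filters with transforms $\widehat{\bh}_j(\lambda)=\sum_t\bh_j(t)\rme^{-\rmi\lambda t}$. The wavelet coefficients and the centered scalogram are
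\[
\bW_{j,k}=\sum_{t\in\Z}\bh_j(\gamma_jk-t)Y_t,\qquad
\bS_j=\frac1{n_j}\sum_{k=0}^{n_j-1}\big(\bW_{j,k}^2-\E\bW_{j,k}^2\big).
\]
Products of vectors are taken entry by entry.

We write $\Sigma u$ for the sum of the coordinates of $u$. For $1\le r\le Q$, the Hermite variable of order $r$ \cite{DM,Taqqu79} is the multiple integral
\begin{equation}\label{e:Z}
Z_r=\widehat I_r\Big(\frac{\rme^{\rmi\Sigma u}-1}{\rmi\Sigma u}\prod_{i=1}^r|u_i|^{-d}\Big).
\end{equation}
It is denoted by $Z_{r,d}(1)$ in \cite{CRTT}. The variable $Z_1$ is Gaussian and $Z_2$ is Rosenblatt.

\section{Main results}\label{s:main}

\noindent\textbf{Assumptions A.}
\begin{enumerate}[label=(\roman*)]
\item $X$ and $Y$ are as in \eqref{e:f} and \eqref{e:Y}.
\item $\sum_{q\ge1}3^{q/2}|c_q|/\sqrt{q!}<\infty$.
\item The filters satisfy the following conditions.
\begin{enumerate}[label=(W-\alph*)]
\item Each $\bh_j$ has finite support.
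\item For some $M\ge K$, $\alpha>1/2$ and $C>0$, for all $j$ and all $|\lambda|\le\pi$,
\[
|\widehat{\bh}_j(\lambda)|\le C\gamma_j^{1/2}|\gamma_j\lambda|^M(1+\gamma_j|\lambda|)^{-\alpha-M}.
\]
\item There are real functions $\Phi_j$ and a function $\widehat{\bh}_\infty=(\widehat h_{i,\infty})_{i\le m}$ such that, for all $u,v\in\R$,
\[
\gamma_j^{-1/2}\,\widehat{\bh}_j\big((u+v/n_j)/\gamma_j\big)\,\rme^{\rmi\Phi_j(u)}\to\widehat{\bh}_\infty(u).
\]
\end{enumerate}
\end{enumerate}

The limits involve the vectors $\bL_p$, $1\le p\le Q$, and, when $M\ge K+d$, the matrix $\Gamma$, with entries
\begin{align*}
L_{p,i}&=\int_{\R^p}\frac{|\widehat h_{i,\infty}(\Sigma u)|^2}{|\Sigma u|^{2K}}\,|u_1\cdots u_p|^{-2d}\,\rmd u,\\
\Gamma_{i,i'}&=4\pi f^*(0)^2\int_{-\pi}^{\pi}\Big|\sum_{l\in\Z}|u+2\pi l|^{-2(K+d)}\big(\widehat h_{i,\infty}\overline{\widehat h_{i',\infty}}\big)(u+2\pi l)\Big|^2\rmd u .
\end{align*}
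The proofs show that these are finite. Four behaviors occur as $j\to\infty$:
\begin{align}
n_j^{1/2}\gamma_j^{-2d-2K}\,\bS_j&\law\bU_\sG:=c_1^2\,\mathcal N(0,\Gamma),\tag{$\sG$}\label{G}\\
n_j^{1/2-\delta(a-1)}\gamma_j^{-2\delta((a+1)/2)-2K}\,\bS_j&\law\bU_\sH:=\frac{2c_1c_a}{(a-1)!}f^*(0)^{(a+1)/2}\,\bL_1Z_{a-1},\tag{$\sH$}\label{H}\\
n_j^{1-2d}\gamma_j^{-2\delta(a)-2K}\,\bS_j&\law\bU_\sR:=\frac{c_a^2}{(a-1)!}f^*(0)^{a}\,\bL_{a-1}Z_2,\tag{$\sR$}\label{R}\\
n_j^{1/2-d}\gamma_j^{-\delta(b)-\delta(b+1)-2K}\,\bS_j&\law\bU_\sF:=\frac{2c_bc_{b+1}}{b!}f^*(0)^{b+1/2}\,\bL_bZ_1.\tag{$\sF$}\label{F}
\end{align}

\subsection{$G$ has Hermite rank at least $2$}

\begin{theorem}\label{t:1}
Under Assumptions A, let $c_1=0$ and $b+1<1/\theta$. Put $\nu=2b+1-2a$. Then \eqref{R} holds if $n_j\ll\gamma_j^\nu$, and \eqref{F} holds if $\gamma_j^\nu\ll n_j$.
\end{theorem}

The proof is in Section~\ref{s:proof1}.

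\subsection{$G$ has Hermite rank $1$}

Now let $c_1\ne0$ and $a<1/\theta$, and let no two consecutive Hermite coefficients be non--zero. Thus $a\ge3$ and $b=\infty$. Define
\[
q^*=2+\frac1{2\theta},\qquad
\nu_1=\frac{(a-1)\theta}{1-(a-1)\theta},\qquad
\nu_2=\frac{2(a-1)\theta}{1-2\theta},\qquad
\nu_3=\frac{a-1}{a-3}.
\]
If $a=3$, then $\nu_3=\infty$: the condition $n_j\ll\gamma_j^{\nu_3}$ always holds and $\gamma_j^{\nu_3}\ll n_j$ never does.

\begin{theorem}\label{t:2}
For such a function $G$, let Assumptions A be satisfied with $M\ge K+d$.
\begin{enumerate}[label=(\alph*)]
\item Let $a<q^*$. Then \eqref{G} holds if $n_j\ll\gamma_j^{\nu_1}$, \eqref{H} holds if $\gamma_j^{\nu_1}\ll n_j\ll\gamma_j^{\nu_3}$, and \eqref{R} holds if $\gamma_j^{\nu_3}\ll n_j$.
\item Let $a\ge q^*$. Then \eqref{G} holds if $n_j\ll\gamma_j^{\nu_2}$, and \eqref{R} holds if $\gamma_j^{\nu_2}\ll n_j$.
\end{enumerate}
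\end{theorem}

The proof is in Section~\ref{s:proof2}.

\begin{remark}
Theorem~\ref{t:1} is Theorem 3.1 of \cite{CRTT}, with $a=q_0$ and $b=q_{\ell_0}$. The two parts of Theorem~\ref{t:2} are Theorems 3.3 and 3.5 there, with $a=q_1$. Two hypotheses have been relaxed.
\begin{enumerate}[label=\arabic*.]
\item In \cite{CRTT} it is assumed that $c_q=O((q!)^d\rme^{-\lambda q})$ for every $\lambda>0$. This implies (ii) because $d<1/2$. Condition (ii), of a type used in \cite{Taqqu77}, also admits $c_q=2^{-q}\sqrt{q!}$.
\item Theorem~\ref{t:1} requires only $M\ge K$, in place of $M\ge K+\delta(a)$.
\end{enumerate}
Condition (W-c) is compared with that of \cite{CRTT} in Appendix~\ref{s:appB}.
\end{remark}

\section{The chaos decomposition}\label{s:dec}

From now on we write $n=n_j$ and $\gamma=\gamma_j$. Constants $C$ never depend on $j$. Lowering $\alpha$ preserves (W-b), so we assume $1/2<\alpha\le1$. We extend $f$ by zero outside $(-\pi,\pi]$. It is an even probability density, and
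\[
f(\lambda)=|\lambda|^{\theta-1}\varphi(\lambda),
\]
where $\varphi$ is bounded and tends to $f^*(0)$ at the origin.

For $T\ge1$, define the $2\pi$--periodic weight
\[
w_T(\lambda)=\big(1+T\operatorname{dist}(\lambda,2\pi\Z)\big)^{-2\alpha}.
\]
The triangle inequality and the inequalities $1<2\alpha\le2$ give, for all real $\lambda$ and $z$,
\begin{equation}\label{e:w}
w_T(\lambda+z)\le(1+T|z|)^2\,w_T(\lambda),\qquad
\int_{-\pi}^{\pi}w_T(z+t)\,\rmd t\le C/T .
\end{equation}
The normalized transfer function and the Dirichlet kernel are
\[
\psi(\lambda)=\gamma^{-K-1/2}\frac{\widehat{\bh}_j(\lambda)}{(1-\rme^{-\rmi\lambda})^K},\qquad
D_n(\lambda)=\frac1n\sum_{k=0}^{n-1}\rme^{\rmi k\lambda}.
\]
By (W-a) and (W-b), $\psi$ is a trigonometric polynomial with real coefficients, and
\begin{equation}\label{e:psi}
|\psi(v/\gamma)|\le C|v|^{M-K}(1+|v|)^{-\alpha-M},\qquad |v|\le\gamma\pi .
\end{equation}
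Also $|D_n(\lambda)|\le\min(1,\pi/(n|\lambda|))$ for $|\lambda|\le\pi$. So the same weight controls both functions:
\begin{equation}\label{e:both}
|\psi|^2\le Cw_\gamma,\qquad |D_n|^2\le Cw_n .
\end{equation}
Finally, (W-c) gives
\begin{equation}\label{e:psilim}
\psi\big((u+v/n)/\gamma\big)\,\rme^{\rmi\Phi_j(u)}\to(\rmi u)^{-K}\,\widehat{\bh}_\infty(u),\qquad u\ne0,\ v\in\R .
\end{equation}

The sequence $\gamma^{-K-1/2}\bW_{j,k}$ is obtained by passing $G(X_t)$ through the finite filter with transfer function $\psi$ and sampling at the times $\gamma k$. By (I2) of Appendix~\ref{s:appA},
\[
\gamma^{-K-1/2}\,\bW_{j,k}=\sum_{q\ge1}\frac{c_q}{q!}\,\widehat I_q\Big(\rme^{\rmi k\gamma\Sigma\xi}\,\psi(\Sigma\xi)\prod_{i=1}^q\sqrt{f(\xi_i)}\Big).
\]
Square this with the product formula (I3), average over $k$ and subtract the mean. We obtain the expansion of \cite{CRTT}:
\begin{equation}\label{e:dec}
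\gamma^{-2K-1}\,\bS_j=\sum_{q,q',p}\frac{c_qc_{q'}}{p!\,(q-p)!\,(q'-p)!}\,\bV^{(q,q',p)} .
\end{equation}
The sum runs over $q,q'\ge1$ and $0\le p\le\min(q,q')$ with $r:=q+q'-2p\ge1$. The terms are $\bV^{(q,q',p)}=\bV^{(q',q,p)}=\widehat I_r(g)$, where
\begin{equation}\label{e:g}
g(\xi)=D_n(\gamma\Sigma\xi)\,\kappa(\xi)\prod_{i=1}^r\sqrt{f(\xi_i)},\qquad
\kappa(\xi)=\E\big[\psi(A(\xi)+\Lambda)\,\psi(B(\xi)-\Lambda)\big].
\end{equation}
Here $A(\xi)$ is the sum of the first $q-p$ coordinates of $\xi$, and $B(\xi)$ is the sum of the other $q'-p$. The random variable $\Lambda$ is a sum of $p$ independent variables with density $f$. Empty sums are zero.

The coefficients in \eqref{e:dec} satisfy
\begin{equation}\label{e:sum}
\sum_{q,q',p}\frac{|c_qc_{q'}|\sqrt{r!}}{p!\,(q-p)!\,(q'-p)!}\le\Big(\sum_{q\ge1}\frac{3^{q/2}|c_q|}{\sqrt{q!}}\Big)^2<\infty .
\end{equation}
To see this, use $r!\le2^r(q-p)!\,(q'-p)!$, then the Cauchy--Schwarz inequality in $p$, and then the identity $\sum_{p=0}^q2^{q-p}/(p!\,(q-p)!)=3^q/q!$.

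This also justifies \eqref{e:dec} when the Hermite series is infinite. Truncate the series and let the truncation index grow. The left side converges in $L^1$. The right side converges absolutely in $L^2$ by (I1) and \eqref{e:sum}, since $\|g\|_{L^2}\le\sup|\psi|^2$.

\section{Preliminary results}\label{s:prelim}

Fix a real number $s$ with $Q<s<1/\theta$. Then $s<Q+1$. Put
\[
\bar q=\min(q,s),\qquad x=n^{-\theta/2},\qquad y=\gamma^{-\theta/2}.
\]

\subsection{The $L^2$ bound}

We use the following small ball estimate, which is Lemma~\ref{l:ball}. If $\xi_1,\dots,\xi_q$ are independent variables in $(-\pi,\pi]$ with densities at most $C|\lambda|^{\theta-1}$, then, uniformly in $q$, $T\ge1$ and $z\in\R$,
\begin{equation}\label{e:ball}
\E\,w_T(z+\xi_1+\dots+\xi_q)\le CT^{-\theta\bar q}.
\end{equation}

\begin{proposition}\label{p:bound}
Under Assumptions A, there is a constant $C$, independent of $j,q,q',p$, such that the kernel \eqref{e:g} satisfies
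\begin{equation}\label{e:key}
\|g\|_{L^2}\le C\,x^{\bar r}\,y^{\bar q+\bar q'}.
\end{equation}
If $r\le Q$ and $E$ is the complement of the cube $(-\pi/\gamma,\pi/\gamma]^r$, then also
\begin{equation}\label{e:key2}
\|g\|_{L^2(E)}\le C\,n^{-1/2}\,y^{\bar q+\bar q'}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi_1,\dots,\xi_r$ have density $f$, let $\Lambda'$ be a copy of $\Lambda$, and take $\xi_1,\dots,\xi_r,\Lambda,\Lambda'$ independent. Apply the Cauchy--Schwarz inequality to $\kappa$. By \eqref{e:both} and the symmetry of $\Lambda$,
\begin{equation}\label{e:cs}
\|g\|_{L^2}^2\le C\,\E\big[w_n(\gamma\Sigma\xi)\,\Pi\big],\qquad
\Pi=w_\gamma(A(\xi)+\Lambda)\,w_\gamma(B(\xi)+\Lambda').
\end{equation}
Put $\ell=\min(r,Q+1)$, so that $\bar\ell=\bar r$. Let $f_0$ be the probability density on $(-\pi,\pi]$ proportional to $|\lambda|^{\theta-1}$. Since $f\le Cf_0$ and $\ell$ is bounded, \eqref{e:cs} remains true when $\xi_1,\dots,\xi_\ell$ are given the density $f_0$. We make this change.

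The two factors of $\Pi$ are independent. Their arguments are sums of $q$ and of $q'$ independent frequencies. Hence \eqref{e:ball} gives
\begin{equation}\label{e:Pi}
\E\,\Pi\le C\gamma^{-\theta(\bar q+\bar q')}.
\end{equation}

The integrand in \eqref{e:cs} is $2\pi$--periodic in each $\xi_i$, so we may work on the circle $\R/2\pi\Z$. Cut it into $\gamma$ equal arcs centered at the multiples of $2\pi/\gamma$. For $i\le\ell$, write
\[
\xi_i=\xi_i^\circ+\eta_i/\gamma,\qquad \eta_i\in(-\pi,\pi],
\]
where $\xi_i^\circ$ is the center of the arc containing $\xi_i$. Let $\mathcal F$ be the $\sigma$--field generated by $\xi_1^\circ,\dots,\xi_\ell^\circ$, $\xi_{\ell+1},\dots,\xi_r$, $\Lambda$ and $\Lambda'$.

\emph{The coarse parts.} Replacing $\xi_i$ by $\xi_i^\circ$ for $i\le\ell$ moves $A(\xi)$ and $B(\xi)$ by at most $\ell\pi/\gamma$. It turns $\Pi$ into an $\mathcal F$--measurable variable $\Pi^\circ$, and $C^{-1}\Pi^\circ\le\Pi\le C\Pi^\circ$ by \eqref{e:w}.

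\emph{The fine parts.} Given $\mathcal F$, the $\eta_i$ are independent. If $\xi_i^\circ=0$, the conditional density of $\eta_i$ is $f_0$, by homogeneity. On any other arc, the distance to $0$ varies by a factor of at most $3$. So does $f_0$, and the conditional density of $\eta_i$ is then at most $3/(2\pi)$. In both cases it is at most $C|\eta|^{\theta-1}$. Modulo $2\pi$, we have $\gamma\Sigma\xi=z+\eta_1+\dots+\eta_\ell$ with $z$ measurable with respect to $\mathcal F$. Thus \eqref{e:ball} gives
\begin{equation}\label{e:cond}
\E\big[w_n(\gamma\Sigma\xi)\,\big|\,\mathcal F\big]\le Cn^{-\theta\bar r}.
\end{equation}

Combining the two observations,
\[
\E\big[w_n(\gamma\Sigma\xi)\,\Pi\big]\le C\,\E\big[w_n(\gamma\Sigma\xi)\,\Pi^\circ\big]\le Cn^{-\theta\bar r}\,\E\,\Pi^\circ\le Cn^{-\theta\bar r}\,\E\,\Pi .
\]
With \eqref{e:Pi}, this proves \eqref{e:key}.

For \eqref{e:key2}, insert the indicator of $\{\xi\in E\}$ in \eqref{e:cs}. Now $\ell=r$, so this event says that some $\xi_i^\circ\ne0$, and it belongs to $\mathcal F$. On it, some $\eta_i$ has a bounded conditional density. By \eqref{e:w}, the right side of \eqref{e:cond} then improves to $C/n$.
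\end{proof}

\subsection{Limits of individual terms}

The first result is the central limit theorem for linear $G$; compare \cite{RT,CRTT14}. We prove it by the usual diagonalization of a Gaussian quadratic form.

\begin{proposition}\label{p:clt}
Under Assumptions A with $M\ge K+d$, we have $n^{1/2}y^{-2}\,\bV^{(1,1,0)}\law\mathcal N(0,\Gamma)$.
\end{proposition}

\begin{proof}
The vector in question is $n^{-1/2}\sum_{k=0}^{n-1}(\zeta_k^2-\E\zeta_k^2)$, where $\zeta_k=y^{-1}\widehat I_1(\rme^{\rmi k\gamma\xi}\psi(\xi)\sqrt{f(\xi)})$ is a stationary Gaussian sequence in $\R^m$. Its covariance is
\[
R_j(k)=\int_\R\rme^{\rmi kv}\phi_j(v)\,\rmd v,\qquad
\phi_j(v)=|v|^{-2d}\,\big(\varphi\,\psi\,\overline{\psi}^{\,\top}\big)(v/\gamma).
\]
By \eqref{e:psi} and $M\ge K+d$, we have $|\phi_j(v)|\le C(1+|v|)^{-2\alpha}$. By \eqref{e:psilim}, for $v\ne0$,
\[
\phi_j(v)\to f^*(0)\,|v|^{-2(K+d)}\,\widehat{\bh}_\infty(v)\,\overline{\widehat{\bh}_\infty(v)}^{\,\top}.
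\]
So the spectral densities $P_j(u)=\sum_{l\in\Z}\phi_j(u+2\pi l)$ are uniformly bounded. They converge almost everywhere, hence in $L^2(-\pi,\pi)$, to the periodization $P$ of this limit. By Parseval's identity, $R_j$ converges in $\ell^2(\Z)$, and the covariance of entries $i$ and $i'$ of our vector is
\[
2\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)R_{j,ii'}(k)^2\to4\pi\int_{-\pi}^\pi|P_{ii'}(u)|^2\,\rmd u=\Gamma_{i,i'} .
\]

The covariance matrix of $(\zeta_0,\dots,\zeta_{n-1})$ has operator norm at most $2\pi\sup_u\|P_j(u)\|\le C$. After diagonalization, any fixed linear combination of the entries of our vector therefore has the form $\sum_l\beta_{j,l}(N_l^2-1)$, with independent standard normal $N_l$ and $\max_l|\beta_{j,l}|\le Cn^{-1/2}$. Its variance converges. Lyapunov's theorem applies if the limiting variance is positive, and otherwise the combination tends to $0$ in $L^2$. The Cram\'er--Wold device finishes the proof.
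\end{proof}

\begin{proposition}\label{p:nclt}
Under Assumptions A, if $p\ge1$ and $q,q',r\le Q$, then
\[
x^{-r}y^{-q-q'}\,\bV^{(q,q',p)}\law f^*(0)^{(q+q')/2}\,\bL_p\,Z_r .
\]
\end{proposition}

\begin{proof}
Let $N=n\gamma$. By (I4), the left side has the law of $\widehat I_r(\tilde g_j)$, where
\[
\tilde g_j(u)=x^{-r}y^{-q-q'}N^{-r/2}g(u/N)
=D_n(\Sigma u/n)\;\gamma^{p\theta}\kappa(u/N)\;\prod_{i=1}^r\sqrt{\varphi(u_i/N)}\,|u_i|^{-d}.
\]
Let $g_\infty$ be $f^*(0)^{(q+q')/2}\bL_p$ times the kernel in \eqref{e:Z}. By (I1), it is enough to show that $\tilde g_j\to g_\infty$ in $L^2(\R^r)$. This can be done one entry at a time. By the Riesz--Scheff\'e lemma, it follows from convergence almost everywhere together with convergence of the norms. Both come from Lemma~\ref{l:scale}.

\emph{Convergence almost everywhere.} Fix $u$. Apply Lemma~\ref{l:scale} in dimension $p$, with $T_j=\gamma$ and
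\[
F_j(\lambda)=\psi\big(\Sigma\lambda+A(u)/N\big)\,\overline{\psi\big(\Sigma\lambda-B(u)/N\big)}\,\prod_{i=1}^p\varphi(\lambda_i).
\]
The shifts are $O(1/\gamma)$, so $|F_j(\lambda)|\le C_uw_\gamma(\Sigma\lambda)$ by \eqref{e:w} and \eqref{e:both}. By \eqref{e:psilim}, in which the phases cancel, $F_j(v/\gamma)\to f^*(0)^p|\widehat h_\infty(\Sigma v)|^2|\Sigma v|^{-2K}$ when $\Sigma v\ne0$. Hence $\gamma^{p\theta}\kappa(u/N)\to f^*(0)^pL_p$. Since $D_n(t/n)\to(\rme^{\rmi t}-1)/(\rmi t)$, we get $\tilde g_j\to g_\infty$ almost everywhere.

\emph{Convergence of the norms.} By \eqref{e:key2}, the integral of $|\tilde g_j|^2$ outside $(-n\pi,n\pi]^r$ is $O(n^{r\theta-1})$, which tends to $0$. For the integral over this cube, substitute $u=n\eta$ and apply Lemma~\ref{l:scale} in dimension $r$, with $T_j=n$ and
\[
F_j(\eta)=|D_n(\Sigma\eta)|^2\,|\gamma^{p\theta}\kappa(\eta/\gamma)|^2\,\prod_{i=1}^r\varphi(\eta_i/\gamma).
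\]
The Cauchy--Schwarz inequality and \eqref{e:ball} give $|\kappa|\le C\gamma^{-p\theta}$, so $F_j(\eta)\le Cw_n(\Sigma\eta)$. The limit of $F_j(u/n)$ was found in the previous step. We conclude that $\|\tilde g_j\|_{L^2}\to\|g_\infty\|_{L^2}<\infty$.
\end{proof}

\section{Leading terms}\label{s:leading}

Define the four rates
\[
\rho_\sG=n^{-1/2}y^2,\qquad \rho_\sH=x^{a-1}y^{a+1},\qquad \rho_\sR=x^2y^{2a},\qquad \rho_\sF=x\,y^{2b+1}.
\]
Since $2\delta(q)=1-q\theta$, each of the statements \eqref{G}, \eqref{H}, \eqref{R}, \eqref{F} reads $\rho_\iota^{-1}\gamma^{-2K-1}\bS_j\law\bU_\iota$, where $\iota$ is its label.

\begin{proposition}\label{p:lead}
Under Assumptions A, let $a\le Q$, and let either $b+1\le Q$ or $b=\infty$. If $c_1\ne0$, let $M\ge K+d$. Then
\[
\gamma^{-2K-1}\,\bS_j=\sum_{\iota\in\{\sG,\sH,\sR,\sF\}}\rho_\iota\,\bU_{\iota,j},\qquad\text{with }\ \bU_{\iota,j}\law\bU_\iota\ \text{ for each }\iota .
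\]
The terms $\sG$ and $\sH$ are absent if $c_1=0$, and the term $\sF$ is absent if $b=\infty$.
\end{proposition}

\begin{proof}
In \eqref{e:dec}, keep only the triples with $c_qc_{q'}\ne0$ and $q\le q'$, counting twice those with $q<q'$. Sort them into four classes:
\[
\begin{array}{c|l|l|l}
\text{class}&\text{definition}&\text{consequences}&\text{leading triple}\\ \hline
\sG&q=q'=1&p=0&(1,1,0)\\
\sH&q=1<q'&q'\ge a,\quad r\ge q'-1\ge a-1&(1,a,1)\\
\sR&q\ge2,\ r\ge2&q'\ge q\ge a&(a,a,a-1)\\
\sF&q\ge2,\ r=1&q'=q+1,\quad q\ge b&(b,b+1,b)
\end{array}
\]
Let $\rho_\iota\bU_{\iota,j}$ be the sum over class $\iota$. By Propositions~\ref{p:clt} and~\ref{p:nclt}, the contribution of the leading triple to $\bU_{\iota,j}$ converges in law to $\bU_\iota$. Class $\sG$ has no other member.

In each of the other classes, the leading triple minimizes $q$, $q'$ and $r$ simultaneously, and the three minima are at most $Q$. A triple is determined by $(q,q',r)$. So for any other triple of the class, one of $\bar q,\bar q',\bar r$ exceeds its minimum by at least $s-Q$. By (I1) and \eqref{e:key}, such a triple satisfies
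\[
\|\bV^{(q,q',p)}\|_2\le C\sqrt{r!}\;\rho_\iota\,\max(x,y)^{s-Q}.
\]
By \eqref{e:sum}, the total contribution of these triples to $\bU_{\iota,j}$ tends to $0$ in $L^2$.
\end{proof}

\section{Proofs of Theorems~\ref{t:1} and~\ref{t:2}}\label{s:proofs}

Proposition~\ref{p:lead} applies under the hypotheses of either theorem. By Slutsky's lemma, it remains to find the rate that dominates the others.

\subsection{Proof of Theorem~\ref{t:1}}\label{s:proof1}
Only $\sR$ and $\sF$ are present, and $(\rho_\sF/\rho_\sR)^2=(n/\gamma^\nu)^\theta$.\qed

\subsection{Proof of Theorem~\ref{t:2}}\label{s:proof2}
Only $\sG$, $\sH$ and $\sR$ are present, and
\[
\frac{\rho_\sH^2}{\rho_\sG^2}=\Big(\frac n{\gamma^{\nu_1}}\Big)^{1-(a-1)\theta},\qquad
\frac{\rho_\sR^2}{\rho_\sG^2}=\Big(\frac n{\gamma^{\nu_2}}\Big)^{1-2\theta},\qquad
\frac{\rho_\sR^2}{\rho_\sH^2}=\Big(\frac n{\gamma^{\nu_3}}\Big)^{(a-3)\theta}.
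\]
The outer exponents are positive, except that for $a=3$ the last ratio is to be read as $\gamma^{-2\theta}$, which tends to $0$. Next,
\[
\frac{a-1}{\nu_1}=\frac1\theta-a+1,\qquad \frac{a-1}{\nu_2}=\frac1{2\theta}-1,\qquad \frac{a-1}{\nu_3}=a-3 .
\]
These numbers form an arithmetic progression with difference $a-q^*$.

If $a<q^*$, then $\nu_1<\nu_2<\nu_3$. So $\rho_\sG$ dominates when $n\ll\gamma^{\nu_1}$, $\rho_\sH$ dominates when $\gamma^{\nu_1}\ll n\ll\gamma^{\nu_3}$, and $\rho_\sR$ dominates when $\gamma^{\nu_3}\ll n$.

If $a\ge q^*$, then $\nu_3\le\nu_2\le\nu_1$. So $\rho_\sG$ dominates when $n\ll\gamma^{\nu_2}$, and $\rho_\sR$ dominates when $\gamma^{\nu_2}\ll n$.\qed

\section{Technical lemmas}\label{s:lemmas}

If $\sigma,\tau>0$ and $\sigma+\tau<1$, the substitution $u=vt$ gives $\int_\R|v-u|^{\sigma-1}|u|^{\tau-1}\rmd u=C|v|^{\sigma+\tau-1}$ with $C<\infty$. By induction, the convolution powers on $\R$ satisfy
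\begin{equation}\label{e:beta}
\big(|\cdot|^{\tau-1}\big)^{*\ell}=C\,|\cdot|^{\ell\tau-1}\qquad\text{if }\ \ell\tau<1 .
\end{equation}

\begin{lemma}\label{l:ball}
Let $\xi_1,\dots,\xi_q$ be independent variables in $(-\pi,\pi]$ with densities at most $C_0|\lambda|^{\theta-1}$. Then \eqref{e:ball} holds for all $T\ge1$ and $z\in\R$, with a constant depending only on $C_0,\theta,\alpha$ and $s$.
\end{lemma}

\begin{proof}
Conditioning on the variables beyond the first $Q+1$ only changes $z$, and $\bar q=s$ for all $q\ge Q+1$. So we may assume $q\le Q+1$. Put $\tau=\theta\bar q/q$. Then $\tau\le\theta$ and $q\tau<1$, and each density is at most $C|\lambda|^{\tau-1}$. By \eqref{e:beta}, the sum has a density at most $C|v|^{q\tau-1}$, supported in $[-q\pi,q\pi]$.

The range $|v|\le1/T$ contributes at most $CT^{-q\tau}$, because $w_T\le1$. On the remaining range the density is at most $CT^{1-q\tau}$, and the integral of $w_T(z+v)$ is at most $C/T$ by \eqref{e:w}.
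\end{proof}

\begin{lemma}\label{l:scale}
Let $1\le\ell\le Q$ and $T_j\to\infty$. Let $F_j$ be measurable functions on $(-\pi,\pi]^\ell$ such that $|F_j(\lambda)|\le Cw_{T_j}(\Sigma\lambda)$ and $F_j(u/T_j)\to F(u)$ for almost every $u\in\R^\ell$. Then
\[
T_j^{\ell\theta}\int_{(-\pi,\pi]^\ell}F_j(\lambda)\,|\lambda_1\cdots\lambda_\ell|^{\theta-1}\,\rmd\lambda\to\int_{\R^\ell}F(u)\,|u_1\cdots u_\ell|^{\theta-1}\,\rmd u ,
\]
and the last integral converges absolutely.
\end{lemma}

\begin{proof}
On the set where $|\lambda_i|>\pi/\ell$, the factor $|\lambda_i|^{\theta-1}$ is bounded. Integrating in $\lambda_i$ first and using \eqref{e:w}, we see that this set contributes $O(T_j^{\ell\theta-1})$, which tends to $0$.

On the remaining cube we have $|\Sigma\lambda|\le\pi$. After the substitution $\lambda=u/T_j$, the integrand is therefore dominated by $C(1+|\Sigma u|)^{-2\alpha}|u_1\cdots u_\ell|^{\theta-1}$. By \eqref{e:beta}, this function has integral $C\int_\R(1+|v|)^{-2\alpha}|v|^{\ell\theta-1}\rmd v<\infty$. Dominated convergence applies.
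\end{proof}

\appendix

\section{Multiple integrals}\label{s:appA}

Let $\widehat I_r$ be the $r$--fold Wiener--It\^o integral with respect to a Hermitian complex Gaussian white noise on $\R$ with Lebesgue control measure. It maps each $g\in L^2(\R^r)$ with $g(-\xi)=\overline{g(\xi)}$ to a real random variable. This variable depends only on the symmetrization of $g$, and it is centered if $r\ge1$. The following facts can be found in \cite{Major,PT}.
\begin{enumerate}[label=(I\arabic*)]
\item $\|\widehat I_r(g)\|_2\le\sqrt{r!}\,\|g\|_{L^2}$.
\item $H_q(\widehat I_1(g))=\widehat I_q(g^{\otimes q})$ if $\|g\|_{L^2}=1$.
\item For symmetric $g$ and $g'$,
\[
\widehat I_q(g)\,\widehat I_{q'}(g')=\sum_{p=0}^{\min(q,q')}p!\binom qp\binom{q'}p\,\widehat I_{q+q'-2p}\Big(\int_{\R^p}g(\xi,\lambda)\,g'(\xi',-\lambda)\,\rmd\lambda\Big).
\]
\item For $N>0$, replacing each kernel $g$ by $N^{-r/2}g(\cdot/N)$ does not change the joint law of the integrals $\widehat I_r(g)$.
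\end{enumerate}
Our statements concern laws only, so we take $X_t=\widehat I_1(\rme^{\rmi t\xi}\sqrt{f(\xi)})$.

\section{The conditions on the filters}\label{s:appB}

This appendix compares hypotheses and is not used in the proofs. Conditions (W-a) and (W-b) are those of \cite{CRTT}. The third condition there is that
\begin{equation}\label{e:old}
\gamma_j^{-1/2}\,\widehat{\bh}_j(u/\gamma_j)\,\rme^{\rmi\Phi_j(u)}\to\widehat{\bh}_\infty(u)\quad\text{locally uniformly in }u,
\end{equation}
with a limit that is not identically zero. The phase factor is absent from the displayed assumption in \cite{CRTT}. It is present in the explanation that follows it, and in \cite{CRTT14}.

\medskip
\noindent\emph{No phases.} If $\Phi_j=0$, the limit in \eqref{e:old} is continuous, and (W-c) follows for every sequence $n_j\to\infty$.

\medskip
\noindent\emph{Arbitrary phases.} Condition \eqref{e:old} gives (W-c) for $v=0$. Suppose that $\bh_j$ is supported in an interval of length $t_j=o(n_j\gamma_j)$. Filters that come from a compactly supported wavelet have $t_j=O(\gamma_j)$. Translating $\bh_j$ changes $\Phi_j$ but not the law of $\bS_j$, so we may assume that the interval contains $0$. Bernstein's inequality and (W-b) then give $|\widehat{\bh}_j'|\le Ct_j\gamma_j^{1/2}$. Hence the shift by $v/n_j$ changes the left side of (W-c) by $O(t_j/(n_j\gamma_j))$, and (W-c) holds for all $v$.

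\medskip
\noindent\emph{Some restriction is necessary.} Values $v\ne0$ enter only in Proposition~\ref{p:nclt}. Proposition~\ref{p:bound} already shows that $\bU_{\sH,j}$ and $\bU_{\sR,j}$ are bounded in $L^2$. So the cases \eqref{G} of Theorem~\ref{t:2} hold with \eqref{e:old} in place of (W-c). The other cases do not.

To see this, start from filters satisfying (W-a), (W-b) and \eqref{e:old}. For $R\ge1$, multiply $\widehat{\bh}_j$ by a Fourier partial sum of $\rme^{\rmi R\sin\lambda}$ that approximates this function uniformly within $1/R$. The partial sum has real coefficients. For any choice $R=R_j\to\infty$, the new filters satisfy (W-a), (W-b) and \eqref{e:old}, with new phases and the same $\widehat{\bh}_\infty$. Up to an error $O(1/R)$, the integrand defining $\kappa$ in \eqref{e:g} is multiplied by
\[
\exp\Big(2\rmi R\,\sin\frac{A+B}2\,\cos\Big(\Lambda+\frac{A-B}2\Big)\Big).
\]
Fix $j$, and let $p,r\ge1$. The cosine is a random variable with a density. By the Riemann--Lebesgue lemma, $\kappa(\xi)\to0$ as $R\to\infty$ whenever $\Sigma\xi\notin2\pi\Z$. By bounded convergence, $\bV^{(q,q',p)}\to0$ in $L^2$.

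We can therefore choose $R_j$ so large that the leading term of each class $\iota\in\{\sH,\sR,\sF\}$ is $o(\rho_\iota)$ in $L^2$. The bounds on the other terms do not use (W-c). For these filters, the limits in \eqref{H}, \eqref{R} and \eqref{F} are $0$ in the respective regimes.

\end{document}
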